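\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bU}{\mathbf U}
\newcommand{\jet}{\mathbf j}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Identifiability of the current profile\\ in the Grad--Shafranov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\medskip
\noindent{\small{\bf Abstract.} We ask whether the normal derivative of one
solution to $\Delta u+f(u)=0$, vanishing on the boundary of a domain,
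determines $f$. It does not on a disk. We prove that the domains on which two
distinct polynomials, with positive current, produce the same data are dense
among all smooth simply connected planar domains. In the other direction, we
prove that an analytic $f$ with positive current is determined on every
$C^{1,\alpha}$ domain whose boundary is not analytic. Both results have
counterparts for the toroidal equation with two unknown profiles.}

\section{Background and motivation}

The magnetic field of a tokamak is described by a flux function $u$ on a
meridian half-plane. Let $r>0$ be the distance to the axis. Between the plasma
and the wall one has $\dv(\sigma\nabla u)=0$ with $\sigma=1/r$. Locating the
plasma from measurements on the wall was one of the reasons for which
Baratchart, Leblond, Rigat and Russ \cite{BLRR} built a Hardy space theory for
this equation. The most that such measurements can give is the cross-section
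$\Omega$ of the plasma and the normal derivative of $u$ on $\partial\Omega$.
Inside the plasma, $u$ solves the Grad--Shafranov equation
\begin{equation}\label{GS}
\dv\Big(\frac1r\nabla u\Big)+rA(u)+\frac1rB(u)=0\ \text{ in }\Omega,
\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where the profiles $A$ and $B$ are unknown. Its cylindrical limit is
\begin{equation}\label{cyl}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
Profiles are routinely fitted to boundary measurements \cite{Blum,BBF}. The
underlying mathematical question is whether they are determined by these.

When $\Omega$ is a disk they are not: positive solutions to \eqref{cyl} are
radial \cite{GNN}, and the data reduce to one number. Beretta and Vogelius
\cite{BV1,BV2,BV3} discovered that a corner of $\partial\Omega$ changes the
picture. Under suitable hypotheses at the corner, the data determine the Taylor
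series of $f$ at $0$, hence $f$ itself if it is analytic; see also \cite{DM}.
For smooth boundaries, the results known to us concern affine $f$. Vogelius
\cite{Vog} gave conditions on a convex domain, other than a disk, under which
only finitely many affine profiles fit the data, and Dalmasso \cite{Dal}
pursued this study. These works leave two questions. Is the disk the only
smooth domain on which uniqueness fails? Is there any smooth domain on which it
holds for all analytic profiles?

We answer both. Uniqueness fails on a \emph{dense} set of simply connected
domains, already for polynomial profiles and positive currents. No symmetry
and no closeness to a disk is involved. Yet for analytic profiles and positive
currents it holds on \emph{every} $C^{1,\alpha}$ domain whose boundary is not
analytic, and so on a generic smooth domain.

The first result comes from the following observation. Two profiles give the
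same data when $\Omega$ is a critical shape for the difference of their
energies. If most of the current is concentrated near a point, this difference
is, to leading order, a diagonal quadratic form in the Taylor coefficients of
the Riemann map. Its eigenvalues are moments of the difference of the profiles.
Every polynomial Riemann map is therefore critical once finitely many moments
vanish. The form does not see the arguments of the coefficients, so these
critical points are very degenerate. We remove the degeneracy by adding weak
rings of current. The concentrated solutions are of the type built by Weston
\cite{Wes} and Baraket and Pacard \cite{BP}, and the role of polynomial maps
recalls the density of quadrature domains \cite{Gus}. We also give an example
close to the disk. It is obtained by bifurcation, as were the solutions to
Schiffer-type problems in \cite{FMW,EFRS}.

The second result is a regularity theorem for a free boundary. The principle
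that non-uniqueness forces analyticity goes back to Williams \cite{Wil} in the
Pompeiu problem, and was used in scattering theory in \cite{CV,SS}. When
$f_1(0)\neq f_2(0)$, our free boundary is of the kind treated by Kinderlehrer
and Nirenberg \cite{KN}. Uniqueness requires handling every finite order of
contact between $f_1$ and $f_2$, and then the problem is degenerate. We apply a
hodograph transform to each solution and prove a Schauder estimate for the
resulting degenerate system by Simon's scaling method \cite{Sim}. We conclude
with the parameter trick of \cite{Ang,EPS}. As for the streamlines of water
waves \cite{CE}, the profiles need not be analytic for the boundary to be so.

\section{Notations for function spaces}

We write $\D$ for the unit disk, $\T$ for the unit circle, and $\D_\rho$,
$\T_\rho$ for their dilates by $\rho$. Polar coordinates are
$\zeta=\rho e^{i\theta}$, Lebesgue measure is $dm$, and $\partial$,
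$\bar\partial$ are the complex derivatives. The H\"older seminorm of exponent
$\beta$ is $[\,\cdot\,]_\beta$.

Given an integer $\ell\geq1$ and $\alpha\in(0,1)$, let $\cA$ be the real Banach
space of holomorphic functions in $C^{\ell,\alpha}(\overline\D)$. The Taylor
coefficients of $h\in\cA$ are denoted by $h_j$. The Bergman projection is given by
\[
(Pv)_j=\frac{j+1}{\pi}\int_\D v\,\bar\zeta^j\,dm .
\]
It is bounded from $C^{\ell,\alpha}(\overline\D)$ to $\cA$. This follows from
Schauder's estimates and the formula
$Pv=v-4\partial\Delta^{-1}\bar\partial v$, where $\Delta^{-1}$ carries
Dirichlet conditions.

Near a boundary point of a $C^{1,\alpha}$ domain, with $d$ the distance to the
boundary, $\cS$ is the class of bounded functions $\varphi$, smooth inside the
domain, such that $|\nabla^k\varphi|\leq C_kd^{\alpha-k}$ for all $k\geq1$. It is an
algebra contained in $C^{0,\alpha}$. It is stable under composition with smooth
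functions, and under diffeomorphisms between such domains whose derivatives lie
in $\cS$.

\section{Definition of the inverse problem}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain. Both \eqref{GS} and
\eqref{cyl} are of the form
\begin{equation}\label{gen}
\dv(\sigma\nabla u)+F(x,u)=0,\qquad F(x,s)=\sum_{l=1}^Lb_l(x)\varphi_l(s),
\end{equation}
where $\sigma>0$ and the $b_l$ are real analytic near $\overline\Omega$, while
the \emph{profiles} $\varphi_l$ are $C^\infty$. An \emph{equilibrium} is a weak
solution $u\in C^1(\overline\Omega)$ that vanishes on $\partial\Omega$. Two
equilibria, with the same $\sigma$ and possibly different $F$, \emph{have the
same data} on $\Gamma\subset\partial\Omega$ if their gradients agree on $\Gamma$.

An equilibrium has \emph{positive current} if $F(x,u(x))$ is nonnegative and
not identically zero. In this case $u>0$ in $\Omega$. If $\partial\Omega$ is
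$C^{1,\alpha}$, Hopf's lemma then shows that $\nabla u\neq0$ on $\partial\Omega$.

A point of $\partial\Omega$ is \emph{singular} if it has no neighbourhood in
which $\partial\Omega$ is a real analytic hypersurface. When $n=2$, a point
$x_0\in\partial\Omega$ is an \emph{X-point} of $u$ if $\Omega$ is bounded near
$x_0$ by two $C^1$ arcs making an interior angle in $(0,\pi)$, and
\[
u(x_0+x)=L_1(x)L_2(x)+o(|x|^2),
\]
where $L_1$, $L_2$ are nonzero linear forms vanishing on the two tangents.

\section{Statement of the results}

\subsection{Density of the domains of non-uniqueness}

\begin{theorem}\label{dense}
Let $\Omega_0\subset\R^2$ be a bounded simply connected domain with $C^\infty$
boundary, and let $\ell\geq1$. Every $C^\ell$ neighbourhood of $\Omega_0$
contains a domain $\Omega$ with analytic boundary and with the following
property. There are polynomials $f_1\neq f_2$ and equilibria $u_1,u_2$ such that
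\[
-\Delta u_j=f_j(u_j)>0\ \text{ in }\overline\Omega,\qquad
u_1=u_2=0\ \text{ and }\ \nabla u_1=\nabla u_2\ \text{ on }\partial\Omega.
\]
\end{theorem}

The currents in this theorem are strongly peaked. The next one shows that
uniqueness also fails for almost uniform currents, and one degree beyond the
affine case.

\begin{theorem}\label{quad}
There is a strictly convex planar domain with analytic boundary, other than a
disk, on which $f_1\equiv4$ and a polynomial $f_2$ of degree two have equilibria
with the same data on the whole boundary. One may require the coefficients of
$f_2-f_1$ to be arbitrarily small.
\end{theorem}

These theorems are proved in Sections \ref{s:dense} and \ref{s:quad}.

\subsection{Analyticity of the boundary and uniqueness}

\begin{theorem}\label{anal}
Let $n\geq2$ and let $\Omega$ be of class $C^{1,\alpha}$ near
$x_0\in\partial\Omega$. Let $u_1,u_2$ be equilibria of \eqref{gen} with sources
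$F_1,F_2$. Suppose that they have the same data near $x_0$, that
$\nabla u_1(x_0)\neq0$, and that for some integer $m\geq0$
\begin{equation}\label{contact}
F_1(x,s)-F_2(x,s)=c(x)s^m+O(|s|^{m+1})\ \text{ near }(x_0,0),\qquad c(x_0)\neq0.
\end{equation}
Then $\partial\Omega$ is real analytic near $x_0$.
\end{theorem}

The proof is given in Section \ref{s:anal}.

\begin{corollary}\label{uniq}
Let $\Omega\subset\R^n$ be a bounded $C^{1,\alpha}$ domain with a singular
boundary point $x_0$. Let $u_1,u_2$ be equilibria of \eqref{cyl}, with positive
current and with the same data near $x_0$. Then their profiles $f_1,f_2$ have
the same Taylor series at $0$. If the profiles are analytic on an interval
containing the ranges of $u_1$ and $u_2$, then $f_1=f_2$ there and $u_1=u_2$.
\end{corollary}

Indeed, if the Taylor series differed, then \eqref{contact} would hold with a
constant $c$, and $x_0$ would not be singular. Once $f_1=f_2$, unique
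continuation gives $u_1=u_2$.

Analytic curves form a meagre subset of the smooth Jordan curves. Thus, for
analytic profiles and positive currents, uniqueness holds on a residual set of
smooth simply connected domains and fails on a dense one.

\subsection{The toroidal equation}

\begin{theorem}\label{toruniq}
Let $\overline\Omega\subset\{r>0\}$ and let $u_1,u_2$ be equilibria of
\eqref{GS} with profiles $(A_1,B_1)$ and $(A_2,B_2)$. Assume one of the
following.
\begin{itemize}
\item[(a)] The data agree near two singular points with different values of
$r$. Near these points, $\Omega$ is $C^{1,\alpha}$ and $\nabla u_1\neq0$.
\item[(b)] The data agree near an X-point of $u_1$.
\end{itemize}
Then $A_1-A_2$ and $B_1-B_2$ vanish to infinite order at $0$. In particular,
both profiles are determined if they are analytic.
\end{theorem}

Case (b) rests on the corner mechanism of Beretta and Vogelius. We include it
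because it models a diverted plasma and its proof is short.

\begin{theorem}\label{tordense}
Let $\Omega_0$ be as in Theorem \ref{dense} and fix a $C^\ell$ neighbourhood of
it. For every large $R$, this neighbourhood contains a domain $\Omega$ with
analytic boundary such that, on $\Omega+(R,0)$, equation \eqref{GS} has two
equilibria with positive current, with the same data on the whole boundary, and
with distinct pairs of polynomial profiles.
\end{theorem}

By the Cauchy--Kovalevskaya theorem, these two equilibria continue to the same
vacuum field in a collar around the plasma. Theorems \ref{toruniq} and
\ref{tordense} are proved in Section \ref{s:tor}.

\section{Proofs}

\subsection{Equality of the data as an equation in $\cA$}\label{s:prel}

Fix $z_0\in\C$. Let $h\in\cA$ have no zero in $\overline\D$, and suppose that
$Z=z_0+\int_0^\zeta h$ is injective on $\overline\D$. These are open conditions.
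With $\Omega=Z(\D)$ and $U=u\circ Z$, problem \eqref{cyl} becomes
\begin{equation}\label{disc}
\Delta U+|h|^2f(U)=0\ \text{ in }\D,\qquad U=0\ \text{ on }\T.
\end{equation}
Call $U$ \emph{nondegenerate} if $\Delta+|h|^2f'(U)$ has trivial Dirichlet
kernel. Then $U\in C^{\ell+2,\alpha}(\overline\D)$ is locally a $C^1$ function of
$(h,f)\in\cA\times C^{\ell+3}(I)$, where $I$ is a compact interval containing the
range of $U$ in its interior. The dependence is $C^\infty$ if $f$ varies in a
finite-dimensional space of smooth functions.

Let $\hat f$ denote the primitive of $f$ that vanishes at $0$, and put
\[
E=\int_\Omega\Big(\hat f(u)-\frac12|\nabla u|^2\Big)dm .
\]
Since $u$ is a critical point of this integral, the derivative of $E$ with
respect to $f$ in the direction $g$ is $\int_\Omega\hat g(u)\,dm$. If instead
$\partial\Omega$ moves with normal velocity $v$, then
$\dot u=-v\,\partial_nu$ on $\partial\Omega$, which gives Hadamard's formula
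$\dot E=\frac12\int_{\partial\Omega}(\partial_nu)^2v$. For a variation
$\dot Z=W$, it reads
\begin{equation}\label{had}
\dot E=\frac12\int_\T(\partial_\rho U)^2\re\frac{W}{\zeta h}\,d\theta .
\end{equation}

Given two nondegenerate solutions $U_1,U_2$ with the same $h$, and a number
$\delta\neq0$, set
\begin{equation}\label{Xi}
\Xi=\frac{(\partial_\rho U_2)^2-(\partial_\rho U_1)^2}{2\delta}\bigg|_\T,
\qquad \omega(W)=\int_\T\Xi\,\re\frac{W}{\zeta h}\,d\theta,
\end{equation}
where $W$ ranges over the disk algebra. For positive currents, the data agree
if and only if $\Xi=0$. By \eqref{had}, $\delta\omega$ is the derivative of
$E_2-E_1$. The energies are invariant under rigid motions, so
\begin{equation}\label{rigid}
\omega(1)=\omega(i)=\omega(iZ)=0.
\end{equation}
Define $\Phi=\sum_{j\geq0}\Phi_j\zeta^j$ by
\[
\Phi_j=\frac{j+1}{2\pi}\int_\T\frac{\Xi\,\bar\zeta^j}{\bar h}\,d\theta .
\]
For finite sums we then have
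\begin{equation}\label{pair}
\omega\Big(\sum_{j\geq0}w_j\zeta^{j+1}\Big)
=2\pi\re\sum_{j\geq0}\frac{w_j\overline{\Phi_j}}{j+1}.
\end{equation}
If $\Phi$ is a polynomial, \eqref{pair} extends by density to every function of
the disk algebra that vanishes at $0$. Taking $W=\zeta hq$ with $q$ an arbitrary
polynomial, we see that $\Phi=0$ implies $\Xi=0$.

For $G\in C^1[0,1]$, we put
\[
m_j(G)=(j+1)\int_0^1G(t)t^j\,dt .
\]

\begin{lemma}\label{noloss}
The map $(\Xi,h)\mapsto\Phi$ is smooth from
$C^{\ell+1,\alpha}(\T)\times\{h\in\cA:h\neq0\text{ on }\overline\D\}$ to $\cA$.
The multiplier $h_j\mapsto m_j(G)h_j$ on $\cA$, and the multiplier
$h_j\mapsto m_{j-1}(G)h_j$ on $\zeta\cA$, are compact perturbations of $G(1)$
times the identity.
\end{lemma}

\begin{proof}
Extend $\Xi$ to $C^{\ell+1,\alpha}(\overline\D)$ by a bounded linear operator.
Since $\partial(\bar\zeta^j/\bar h)=0$, Stokes' formula gives
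$\Phi=P\big(\partial(\zeta\Xi)/\bar h\big)$. This proves the first assertion.
Next, $m_j(G)=G(1)-\int_0^1G'(t)t^{j+1}dt$. Hence the two multipliers are
\[
h\mapsto G(1)h-\int_0^1G'(t)\,t\,h(t\,\cdot)\,dt,\qquad
h\mapsto G(1)h-\int_0^1G'(t)\,h(t\,\cdot)\,dt .
\]
The integrals over $[0,1-\e]$ are compact operators, and those over $[1-\e,1]$
have norm $O(\e)$.
\end{proof}

\subsection{Equilibria with a concentrated current}

Let $Z$ be a Riemann map of $\Omega_0$. It is smooth on $\overline\D$. After
composing with an automorphism of $\D$, we may assume that
$(1-|\zeta|^2)|Z'(\zeta)|$ is maximal at $0$, so that $Z''(0)=0$. Put
$z_0=Z(0)$. We approximate $Z'$ in $\cA$ by a polynomial
\[
h^0=\sum_{j\in S}h_j\zeta^j,\qquad S=\{0,2,3,\dots,N\},\quad N\geq4 .
\]
Let $S'=S\setminus\{N-1,N\}$ and $Z^0=z_0+\int_0^\zeta h^0$. We may assume that
\begin{gather}
h_j\neq0\quad(j\in S),\qquad |h_2|\neq|h_0|,\label{g1}\\
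\im\Big(\bar h_N\bar h_k\sum_{k<a<N}\frac{h_ah_{N+k-a}}{N-a}\Big)\neq0
\quad(k\in S'),\label{g2}\\
\im\int_\D(Z^0-z_0)|h^0|^2\,dm\neq0.\label{g3}
\end{gather}
Indeed, each condition excludes the zero set of a nonzero real polynomial in the
coefficients. To see this, start from $h_j=1$ for all $j\in S$. Then multiply
$h_k$ by $i$ in \eqref{g2}, and all the coefficients by $i$ in \eqref{g3}.
Condition \eqref{g3} is used only in Section \ref{s:tor}.

As $h_1=0$, the function $-h^0/\zeta^2$ has a meromorphic primitive $\chi$, which
we take with zero constant term. Put $\psi_0=1/\chi=\zeta/h_0+O(\zeta^3)$. Fix
$\rho_0<1/4$ such that $\psi_0$ is holomorphic and univalent near
$\overline\D_{\rho_0}$, and let $\mathbb A=\{\rho_0\leq|\zeta|\leq1\}$. Put
$s_*=4\log2$. Let $\mathcal P$ be any finite-dimensional space of smooth
functions on $\R$ that vanish on $[s_*,\infty)$.

\begin{lemma}\label{glue}
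There is a smooth map
$(h,p,\tau)\mapsto\bU(h,p,\tau)\in C^{\ell+2,\alpha}(\mathbb A)$, defined near
$(h^0,0,0)$ in $\cA\times\mathcal P\times\R$, with the following properties.
\begin{itemize}
\item[1.] If $\tau>0$, then $\bU(h,p,\tau)$ extends to a nondegenerate solution of
\eqref{disc} with $f(s)=8\tau e^s+p(s)$. The extension depends continuously on
the parameters and exceeds $s_*$ on $\D_{\rho_0}$.
\item[2.] If $h_1=0$, then $\bU(h,0,0)=-4\log|\zeta|$, and for some $b\in\C$
\[
\partial_\eta\bU(h,\eta p,0)\big|_{\eta=0}=v+\re(b/\zeta-\bar b\zeta).
\]
Here $-\Delta v=|h|^2p(-4\log|\zeta|)$ in $\D$ and $v=0$ on $\T$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\psi$ holomorphic and locally univalent, Liouville's formula
\[
U_\psi=\log\frac{|\psi'|^2}{(\tau+|\psi|^2)^2\,|h|^2}
\]
gives a solution of $\Delta U+8\tau|h|^2e^U=0$. Let $\mathcal B$ be the real space
of holomorphic $\psi\in C^{\ell+3,\alpha}(\overline\D_{\rho_0})$ with
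$\psi''(0)=0$ and $\psi'(0)/\psi_0'(0)\in\R$. We look for $\psi\in\mathcal B$ and
$U\in C^{\ell+2,\alpha}(\mathbb A)$, with $U=0$ on $\T$, such that
\begin{equation}\label{match}
\begin{gathered}
\Delta U+|h|^2\big(8\tau e^U+p(U)\big)=0\ \text{ in }\mathbb A,\\
U=U_\psi\ \text{ and }\ \partial_\rho U=\partial_\rho U_\psi\ \text{ on }\T_{\rho_0}.
\end{gathered}
\end{equation}
Since $\psi_0\neq0$ on $\T_{\rho_0}$, this system is smooth in all its arguments,
also across $\tau=0$. It takes values in
$C^{\ell,\alpha}(\mathbb A)\times C^{\ell+2,\alpha}(\T_{\rho_0})\times
C^{\ell+1,\alpha}(\T_{\rho_0})$. At $(h^0,0,0)$ it is solved by $\psi_0$ and
$-4\log|\zeta|$. We check that its linearization in $(\psi,U)$ is invertible there.

For an unrestricted variation $\dot\psi$, the function
$\dot\chi=-\dot\psi/\psi_0^2$ is arbitrary, with at most a double pole at $0$. We
have $\dot U_\psi=\re M$, where $M=-2\zeta^2\dot\chi'/h^0$. Thus
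$M=b/\zeta+c_0+c_1\zeta+\cdots$ is subject only to the condition that
$\dot\chi'$ have no residue, which is
\begin{equation}\label{force}
h_2b+h_0c_1=0.
\end{equation}
The kernel of $\dot\psi\mapsto\re M$ is $\C\psi_0^2+i\R\psi_0$, and $\mathcal B$ is
a complement of it. So the linearized system is the transmission problem for
$\Delta$ across $\T_{\rho_0}$, in which we allow a dipole $\re(b/\zeta)$ and
impose \eqref{force}. Without the dipole and the constraint, this problem is
uniquely solvable. The remaining freedom is to add
$\re(b/\zeta-\bar b\zeta)$, which vanishes on $\T$. Doing so changes the left side
of \eqref{force} by $h_2b-h_0\bar b$, and this is a bijective function of $b$ by
\eqref{g1}. Hence the linearization is invertible, and the implicit function
theorem provides $\bU$.

If $h_1=0$, the construction of $\psi_0$ applies to $h$. After multiplication by a
unimodular constant it gives an element of $\mathcal B$, whence
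$\bU(h,0,0)=-4\log|\zeta|$. Differentiating \eqref{match} in $\eta$ and using the
above description of $\dot U_\psi$ gives the rest of assertion 2.

Let $\tau>0$. Extending $\bU$ by $U_\psi$ gives a $C^1$ function. On
$\D_{\rho_0}$, the function $e^{-U_\psi/2}=(\tau+|\psi|^2)|h/\psi'|$ is uniformly
close to $|\zeta|^2$. Therefore $U_\psi>s_*$ and $p(U_\psi)=0$ there, and the
extension solves \eqref{disc}.

It remains to prove nondegeneracy. Let $\varphi$ be real and lie in the
Dirichlet kernel. On $\D_{\rho_0}$ use the coordinate $\xi=\psi(\zeta)$, and put
$\Lambda=\tau+|\xi|^2$. Then $\varphi_{\xi\bar\xi}=-2\tau\varphi/\Lambda^2$, which
implies that
\[
q(\varphi)=\varphi_{\xi\xi}+2\bar\xi\varphi_\xi/\Lambda
\]
is holomorphic. For $a$ holomorphic, the variation $\dot\psi=a(\psi)$ produces the
solution $\varphi_a=2\re(a'-2\bar\xi a/\Lambda)$, and $q(\varphi_a)=a'''$ (compare
\cite{BR}). Choose $a$ with $a'''=q(\varphi)$. By adding an affine function to
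$a$, we arrange that $\varphi-\varphi_a$ and its gradient vanish at $\xi=0$. The
second derivatives of $\varphi-\varphi_a$ are linear in that function and its
gradient, so $\varphi=\varphi_a$.

Now $\varphi_a$ is unchanged if we add $c\xi^2+i\vartheta\xi+\tau\bar c$ to $a$,
with $c\in\C$ and $\vartheta\in\R$. These variations are close to
$c\psi_0^2+i\vartheta\psi_0$, so we may arrange that $a(\psi)\in\mathcal B$. Then
$(a(\psi),\varphi|_{\mathbb A})$ lies in the kernel of the linearization of
\eqref{match}. The latter is still invertible, hence $\varphi=0$.
\end{proof}

\subsection{Choice of the profiles}

Let $H=H_0+\dots+H_N$, where the $H_i\geq0$ are nonzero smooth functions whose
supports are disjoint compact subintervals of $(1/4,1)$. They will be the rings
of current. Let $v_h$ solve $-\Delta v_h=H(|\zeta|^2)|h|^2$ in $\D$, with $v_h=0$ on
$\T$. Let $\mathcal G$ be the Fr\'echet space of those $G\in C^\infty[0,1]$ that
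vanish on $[0,1/4]$. For $G\in\mathcal G$, put
\[
J_1(h,G)=\int_\D G(|\zeta|^2)\,|h|^2\,v_h\,dm .
\]
Let $D_k$ be differentiation with respect to $\arg h_k$ at $h=h^0$. For
$k\in S'$, set $\lambda_k(G)=D_kJ_1(h,G)$.

\begin{lemma}\label{indep}
The functionals $\lambda_k$ $(k\in S')$, $m_j$ $(j\geq0)$ and $G\mapsto G(1)$ are
linearly independent on $\mathcal G$.
\end{lemma}

\begin{proof}
Let $h$ have degree at most $N$, and write
\[
|h|^2=\sum_{n\in\mathbb Z}a_n(\rho)e^{in\theta},\qquad
a_n(\rho)=\sum_jh_{j+n}\bar h_j\,\rho^{2j+n}.
\]
Put $t=\rho^2$ and $t'=\rho'^2$. The Fourier expansion of the Green function gives
\[
J_1(h,G)=\frac\pi2\iint G(t)H(t')\sum_n\gamma_n\,a_n(\rho)\overline{a_n(\rho')}
\,dt\,dt',
\]
where $\gamma_0=-\log\max(\rho,\rho')$ and, for $n\neq0$,
\[
\gamma_n=\frac1{2|n|}\bigg(\Big(\frac{\min(\rho,\rho')}{\max(\rho,\rho')}\Big)^{|n|}
-(\rho\rho')^{|n|}\bigg).
\]
The term $n=0$ depends only on the moduli $|h_j|$. Let $K(t,t')$ be the sum of the
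other terms. Since $\rho^{\pm n}a_n(\rho)$ are polynomials in $t$ of degree at most
$N$, so is $K$ on each of the intervals $t>t'$ and $t<t'$. Using
$a_{-n}=\bar a_n$, we find that the first polynomial minus the second is
\[
\re\sum_{n\neq0}\frac1n\Big(\frac{\rho'}{\rho}\Big)^na_n(\rho)\overline{a_n(\rho')}
=\re\sum_{n\neq0}\sum_{j,k}\frac{h_{j+n}h_{k-n}\bar h_j\bar h_k}{n}\,t^jt'^k .
\]
Its coefficient of $t^N$ is $-\sum_{k=0}^N\beta_kt'^k$, where
\[
\beta_k=\re\Big(\bar h_N\bar h_k\sum_{k\leq a<N}\frac{h_ah_{N+k-a}}{N-a}\Big).
\]
The number $\beta_k$ depends only on $h_k,\dots,h_N$, and its term $a=k$ depends
only on their moduli. Hence \eqref{g2} says that $D_k\beta_k\neq0$ for $k\in S'$.

Let $D=\sum_{k\in S'}x_kD_k$, with real $x_k$ not all zero. If $k$ is the largest
index with $x_k\neq0$, then $D\beta_k\neq0$. So
$\Pi(t')=\sum_k(D\beta_k)t'^k$ is a nonzero polynomial of degree at most $N$. We have
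\[
\sum_kx_k\lambda_k(G)=\frac\pi2\int G(t)\mathcal R(t)\,dt,\qquad
\mathcal R(t)=\int H(t')\,DK(t,t')\,dt'.
\]
The function $\mathcal R$ is a polynomial on each interval where $H$ vanishes.
Across the support of $H_i$, its coefficient of $t^N$ jumps by
$-\int H_i\Pi$. These $N+1$ jumps cannot all be zero, for $\Pi$ would then have
$N+1$ zeros. Thus $\mathcal R$ is not a polynomial on $(1/4,1)$.

Now test a linear relation between the functionals on functions $G$ supported in
$(1/4,1)$. By the above, the coefficients of the $\lambda_k$ vanish. Then those of
the $m_j$ vanish, and finally so does that of $G(1)$.
\end{proof}

By this lemma and Baire's theorem, there is $G^0\in\mathcal G$ such that
\begin{equation}\label{G0}
\begin{gathered}
m_j(G^0)=0\quad(j\in S),\qquad\lambda_k(G^0)=0\quad(k\in S'),\\
m_j(G^0)\neq0\quad(j>N),\qquad G^0(1)\neq0.
\end{gathered}
\end{equation}
The lemma also provides an affine family
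\begin{equation}\label{family}
G=G^0+\sum_{j\in S}\mu_jG_j+\sum_{k\in S'}\nu_k\widetilde G_k
\end{equation}
in $\mathcal G$ for which $m_j(G)=\mu_j$ $(j\in S)$ and $\lambda_k(G)=\nu_k$
$(k\in S')$. Extend these finitely many functions smoothly to $t>1$, extend $H$ by
zero, and put
\[
g(s)=G(e^{-s/2}),\qquad p_0(s)=H(e^{-s/2}).
\]
We take for $\mathcal P$ the span of $p_0$ and of all these $g$.

\subsection{Proof of the density theorem}\label{s:dense}

Let $h=h^0+\tilde h$ with $\tilde h\in\zeta^{N+1}\cA$, and put
\[
U_1=\bU(h,\eta p_0,\tau),\qquad U_2=\bU(h,\eta p_0+\delta g,\tau).
\]
The function $\Xi$ in \eqref{Xi} extends smoothly to $\delta=0$. By Lemma
\ref{noloss}, $\Phi\in\cA$ is then a smooth function of
$(\tilde h,\mu,\nu,\eta,\delta,\tau)$ near $0$. We shall solve the system
\begin{align}
\textstyle\sum_{j>N}\Phi_j\zeta^j&=0,\label{E1}\\
\re(\bar h_j\Phi_j)&=0\qquad(j\in S),\label{E2}\\
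\im(\bar h_k\Phi_k)&=0\qquad(k\in S')\label{E3}
\end{align}
for the unknowns $(\tilde h,\mu,\nu)$. It leaves out four real components of
$\Phi$, which the next lemma takes care of.

\begin{lemma}\label{close}
If \eqref{rigid} and \eqref{E1}--\eqref{E3} hold, then $\Xi=0$.
\end{lemma}

\begin{proof}
Here $\Phi$ is a polynomial. Put $y_j=\im(\bar h_j\Phi_j)$. Since $h_1=0$, only
$y_{N-1}$ and $y_N$ may be nonzero. We have $\omega(i(Z-z_0))=0$ by \eqref{rigid},
and $\omega(i\zeta h)=0$ by \eqref{Xi}. In view of \eqref{pair}, this means
\[
\frac{y_{N-1}}{N^2}+\frac{y_N}{(N+1)^2}=0,\qquad
\frac{y_{N-1}}{N}+\frac{y_N}{N+1}=0.
\]
So $y_{N-1}=y_N=0$, and $\Phi=\Phi_1\zeta$. For $b\in\C$, take
$W=(b-\bar b\zeta^2)h$. Then $\omega(W)=0$ by \eqref{Xi}, and $\omega(W(0))=0$ by
\eqref{rigid}. Hence $\re\big((h_2b-h_0\bar b)\overline{\Phi_1}\big)=0$ for every $b$.
By \eqref{g1}, $\Phi_1=0$. Thus $\Phi=0$, and $\Xi=0$.
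\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
\emph{Step 1: expansion at $\delta=\tau=0$.} Define
\[
J=\int_{\mathbb A}\hat g(U_1)|h|^2dm+\hat g(s_*)\int_{\D_{\rho_0}}|h|^2dm .
\]
This is a smooth function of all the parameters, with $h$ ranging over a full
neighbourhood of $h^0$. For $\tau>0$ it equals
$\partial_\delta E_2|_{\delta=0}$, because $\hat g$ is constant on $[s_*,\infty)$.
By \eqref{had} and the symmetry of second derivatives,
\begin{equation}\label{grad}
\omega(W)=d_hJ[W']\qquad\text{when }\delta=0,
\end{equation}
for every polynomial $W$ with $W(0)=0$. By continuity, \eqref{grad} also holds at
$\tau=0$.

Let $\delta=\tau=0$ and $h_1=0$. At $\eta=0$, Lemma \ref{glue} and an integration
by parts give
\[
J=\pi\sum_j|h_j|^2\int_0^1\hat g(-2\log t)\,t^jdt
=2\pi\sum_j\frac{m_j(G)|h_j|^2}{(j+1)^2}.
\]
Comparing \eqref{grad} with \eqref{pair}, we obtain
\begin{equation}\label{order0}
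\Phi_j=2m_j(G)h_j\qquad(j\neq1,\ \eta=0).
\end{equation}
Lemma \ref{glue} also gives
\[
\partial_\eta J|_{\eta=0}=J_1(h,G)
+\int_\D G(|\zeta|^2)|h|^2\re(b/\zeta-\bar b\zeta)\,dm .
\]
If the coefficients of $h$ are supported in $S$, the last integral is a linear
combination of the $m_j(G)$ with $j\in S$. When $\mu=0$, it therefore vanishes
for all such $h$. Differentiating in $\arg h_k$, we find
\begin{equation}\label{order1}
\frac{2\pi}{(k+1)^2}\,\partial_\eta\im(\bar h_k\Phi_k)\big|_{\eta=0}
=\lambda_k(G)=\nu_k\qquad(k\in S',\ \tilde h=0,\ \mu=0).
\end{equation}

\emph{Step 2: solution at $\delta=\tau=0$.} By \eqref{order0}, the left side of
\eqref{E3} vanishes identically at $\eta=0$. We may thus divide it by $\eta$ and
keep a smooth system. At $\eta=0$, the new system is solved by
$(\tilde h,\mu,\nu)=0$. By \eqref{order0} and \eqref{order1}, its derivative there is
block triangular, with diagonal blocks
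\[
\tilde h_j\mapsto2m_j(G^0)\tilde h_j,\qquad
\mu_j\mapsto2|h_j|^2\mu_j,\qquad
\nu_k\mapsto\frac{(k+1)^2}{2\pi}\nu_k .
\]
By \eqref{G0} and Lemma \ref{noloss}, the first block is injective and Fredholm of
index zero on $\zeta^{N+1}\cA$. So all three are invertible. For small $\eta>0$, the
implicit function theorem gives a solution of \eqref{E1}--\eqref{E3} of size
$O(\eta)$, at which the derivative in $(\tilde h,\mu,\nu)$ is invertible. Fix such
an $\eta$.

\emph{Step 3: smooth profiles.} The solution persists, with invertible
derivative, for small $(\delta,\tau)$. Choose $\tau>0$, and then $\delta>0$ so small
that
\[
f_1(s)=8\tau e^s+\eta p_0(s),\qquad f_2=f_1+\delta g
\]
are positive on $[0,\infty)$. By Lemma \ref{glue}, $U_1$ and $U_2$ are
nondegenerate solutions of \eqref{disc}. They are positive in $\D$, being
$C^1$-close to $-4\log|\zeta|$ on $\mathbb A$ and larger than $s_*$ elsewhere.
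Moreover $f_2(0)-f_1(0)=\delta G(1)\neq0$.

\emph{Step 4: polynomial profiles.} Now keep $\eta,\tau,\delta$ fixed. Let $I$ be a
compact interval whose interior contains the ranges of $U_1$ and $U_2$. The
system \eqref{E1}--\eqref{E3} involves finitely many functions of $s$: namely
$f_1$, and those that generate $g$ through \eqref{family}. By nondegeneracy, it is
jointly $C^1$ in the unknowns and in these functions, viewed in $C^{\ell+3}(I)$.
Replace them by close enough polynomials. The system still has a nearby solution
with invertible derivative. The equilibria are still nondegenerate, and still
$f_j(U_j)>0$ and $f_1(0)\neq f_2(0)$.

The identities \eqref{rigid} hold for any two profiles, so Lemma \ref{close} gives
$\Xi=0$. Hence the data agree on the boundary of $\Omega=Z(\D)$. This domain is as
close to $\Omega_0$ as we wish. Its boundary is analytic by Theorem \ref{anal} with
$m=0$, whose proof is independent of the present one.
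\end{proof}

\subsection{A constant and a quadratic profile}\label{s:quad}

\begin{proof}[Proof of Theorem \ref{quad}]
The polynomial $G^0(t)=6t^2-6t+1$ satisfies
\[
G^0(1)=1,\qquad m_j(G^0)=\frac{j(j-1)}{(j+2)(j+3)}.
\]
Let $G$ be $G^0$ plus an affine function. We use $\mu_0=m_0(G)$ and $\mu_1=m_1(G)$
as coordinates. Put $f_1=4$ and $f_2(s)=4+\delta G(1-s)$. Let $\cA_e\subset\cA$
consist of the even functions with real coefficients, and take
\[
h=1+\e(\zeta^2+\tilde h),\qquad\tilde h\in\zeta^4\cA_e .
\]
For small $\e$ and $\delta$, there are nondegenerate solutions $U_1,U_2$ near
$1-\rho^2$. By symmetry $\Phi\in\cA_e$. When $\e=0$, the function $\Xi$ is constant
and $\Phi=\Phi_0$. So
\begin{equation}\label{bif}
\Phi_0=0,\qquad(\Phi-\Phi_0)/\e=0
\end{equation}
is a smooth system in $(\mu_0,\mu_1,\tilde h,\e,\delta)$.

At $\delta=0$ we have $\Xi=\partial_\rho U_1\,\partial_\rho v$, where
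$-\Delta v=|h|^2G(1-U_1)$ and $v=0$ on $\T$. For $\e=0$, this gives
$\partial_\rho v=-\mu_0/2$ on $\T$, and $\Phi_0=\mu_0$. Suppose that $\mu_0=0$, and
vary $h=1$ in the direction $\zeta^j$, $j\geq2$. Then
$\dot U_1=\frac2{j+1}\rho^j(1-\rho^2)\cos j\theta$. Testing the equation for
$\dot v$ against $\rho^j\cos j\theta$, we get on $\T$
\[
-\partial_\rho\dot v
=\cos j\theta\int_0^1\Big(G(t)-\frac{(1-t)G'(t)}{j+1}\Big)t^jdt
=\frac{m_{j-1}(G)}{j+1}\cos j\theta .
\]
Therefore $\dot\Phi=m_{j-1}(G)\zeta^j$. The Fourier modes do not interact. So, for
$\e=\delta=\mu_0=0$, the second equation in \eqref{bif} reads
\[
\mu_1\zeta^2+\sum_{j\geq4}m_{j-1}(G)\tilde h_j\zeta^j=0 .
\]
By Lemma \ref{noloss}, the derivative of \eqref{bif} in $(\mu_0,\mu_1,\tilde h)$ at
the origin is triangular and invertible. Hence \eqref{bif} has a solution for
small nonzero $\e$ and $\delta$, and then $\Xi=0$. The map $Z-z_0$ is odd and not
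linear, so its image is not a disk. It is $C^2$-close to the identity, so its image
is strictly convex. The boundary is analytic by Theorem \ref{anal}.
\end{proof}

\subsection{Proof of the analyticity theorem}\label{s:anal}

We need three lemmas, which are proved in the Appendix. The first is a growth
estimate of the type used in \cite{CKS}.

\begin{lemma}\label{growth}
Let $\sigma>0$ be smooth on a closed ball $\overline B$ centred at $x_1$, and let
$\gamma\geq0$. Suppose that $v\in C^1(B)$ vanishes on an open circular cone with
vertex $x_1$, and that
\[
|v|\leq M,\qquad|\dv(\sigma\nabla v)|\leq M\big(|v|+|x-x_1|^\gamma\big)\quad
\text{in }B.
\]
Then $|v(x)|\leq C|x-x_1|^{\gamma+2}$. The constant depends only on $n$, $M$,
$\gamma$, the radius of $B$, the aperture of the cone, and the $C^1$ norm of
$\log\sigma$.
\end{lemma}

The second is an analytic implicit function theorem without surjectivity.

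\begin{lemma}\label{ift}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\Psi$ be a real analytic map
from a neighbourhood of $(0,0)\in\mathcal X\times\R^k$ to $\mathcal Y$. Assume that
$\partial_\xi\Psi(0,0)$ is bounded below. If $t\mapsto\xi(t)$ is continuous,
$\xi(0)=0$ and $\Psi(\xi(t),t)=0$, then $\xi$ is real analytic near $0$.
\end{lemma}

The third is the main estimate. On the half-space of points $X=(y,s)$, with
$y\in\R^{n-1}$ and $s>0$, put
\[
\jet(V,T)=\big(\nabla V,\ s\nabla^2V,\ T,\ s\nabla T,\ s^2\nabla^2T\big).
\]
For an integer $m\geq0$ and a real number $\gamma\neq0$, define
\[
\cL(V,T)=\Big(s\Delta V,\ \ s^{-m}\Delta(s^{m+2}T)
-\gamma\big(3(m+1)V_s+2sV_{ss}+s\Delta V\big)\Big).
\]

\begin{lemma}\label{schauder}
Let $0<\beta<1$. If $[\jet(V,T)]_\beta<\infty$, then
\[
[\jet(V,T)]_\beta\leq C_{n,m,\beta,\gamma}\,[\cL(V,T)]_\beta .
\]
\end{lemma}

No boundary condition is imposed on $V$. Its place is taken by the second
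equation, since $s^{m+2}T$ has zero Cauchy data.

\begin{proof}[Proof of Theorem \ref{anal}]
After a rigid motion, and multiplication of both solutions by a nonzero constant,
we may assume that $x_0=0$ and that $\nabla u_1(0)=e_n$ points into $\Omega$. We
work in a small neighbourhood of $0$, where $u_1$ and $u_2$ are comparable to $d$.
By \cite[Ch.~8]{GT}, they are $C^{1,\alpha}$ up to the boundary. Interior estimates
on the balls $B(x,d(x)/2)$, applied to $u_j$ minus its affine Taylor polynomial at
$x$, show that $\nabla u_j\in\cS$.

\emph{Step 1: the difference of the solutions.} Extend $w=u_1-u_2$ by zero outside
$\Omega$. Since the data agree, $w$ is $C^1$, and $\dv(\sigma\nabla w)$ does not
charge $\partial\Omega$. In $\Omega$,
\begin{equation}\label{eqw}
\dv(\sigma\nabla w)+qw=-(F_1-F_2)(x,u_1),
\end{equation}
where $q=\int_0^1\partial_sF_2(x,u_2+\vartheta w)\,d\vartheta\in\cS$. Applying Lemma
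\ref{growth} at each boundary point gives $w=O(d^{m+2})$. Set
\[
\kappa=-\frac{c}{(m+1)(m+2)\sigma|\nabla u_1|^2}\in\cS,\qquad
v=w-\kappa u_1^{m+2}.
\]
The terms of order $d^m$ cancel in $\dv(\sigma\nabla v)+qv$. More precisely, the
derivatives of order $k\geq0$ of this function are $O(d^{m+\alpha-k})$. Extended by
zero, $v$ is again $C^1$, and Lemma \ref{growth} gives $v=O(d^{m+2+\alpha})$. By
interior estimates, $\nabla^kv=O(d^{m+2+\alpha-k})$ for all $k$. Hence
\begin{equation}\label{quot}
w/u_1^{m+2}\in\cS,\qquad(w/u_1^{m+2})(0)=\kappa(0)\neq0.
\end{equation}

\emph{Step 2: the double hodograph transform.} Define $Y_j$ on a small half-ball by
$u_j(y,Y_j(y,s))=s$. Then $\nabla Y_j\in\cS$, $\nabla Y_j(0)=e_n$, and
$\partial\Omega$ is the graph of $Y_1(\cdot,0)$. With
$\tilde w(y,s)=w(y,Y_1(y,s))$, we have $Y_1(y,s)=Y_2(y,s-\tilde w)$. Therefore, by
\eqref{quot},
\[
Q:=\frac{Y_2-Y_1}{s^{m+2}}
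=\frac{\tilde w}{s^{m+2}}\int_0^1\partial_sY_2(y,s-\vartheta\tilde w)\,d\vartheta
\]
lies in $\cS$, and $Q(0)\neq0$. Write $Y=Y_1$ and $D=s^{m+2}Q$. The vector
$\jet(Y,Q)$ is of class $C^{0,\alpha}$, and its value at the origin is
$(e_n,0,Q(0),0,0)$.

By the chain rule, \eqref{gen} becomes
$a(\nabla Y_j):\nabla^2Y_j=N_j(y,Y_j,\nabla Y_j,s)$, where
\begin{gather*}
a(\nabla Y):\nabla^2Y=\frac{\Delta_yY}{Y_s}
-\frac{2\nabla_yY\cdot\nabla_yY_s}{Y_s^2}+\frac{(1+|\nabla_yY|^2)Y_{ss}}{Y_s^3},\\
N_j(y,z,p,s)=\frac{F_j((y,z),s)+\nabla\sigma(y,z)\cdot(-p',1)/p_n}{\sigma(y,z)},
\qquad p=(p',p_n).
\end{gather*}
Multiply the first equation by $s$, and divide the difference of the two by
$s^m$. This gives
\begin{equation}\label{H1}
a(\nabla Y):s\nabla^2Y-sN_1(y,Y,\nabla Y,s)=0
\end{equation}
and
\begin{multline}\label{H2}
a(\nabla Y+\nabla D):\frac{\nabla^2D}{s^m}
+\int_0^1a'(\nabla Y+\vartheta\nabla D)\Big[\frac{\nabla D}{s^{m+1}}\Big]d\vartheta
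:s\nabla^2Y\\
-\frac{N_2(y,Y+D,\nabla Y+\nabla D,s)-N_2(y,Y,\nabla Y,s)}{s^m}
+\frac{(F_1-F_2)((y,Y),s)}{s^m\sigma(y,Y)}=0.
\end{multline}
Here $\nabla^2D/s^m$ and $\nabla D/s^{m+1}$ are linear combinations, with constant
coefficients, of $Q$, $s\nabla Q$ and $s^2\nabla^2Q$. By the mean value formula, the
third term of \eqref{H2} is $s$ times a smooth function of $(y,s,Y,\jet(Y,Q))$. In
the last term, expand the profiles in $s$ up to order $m-1$. The polynomial parts
cancel by \eqref{contact}, and the remainders are divisible by $s^m$. Consequently
the left sides of \eqref{H1} and \eqref{H2} are finite sums of terms
\begin{equation}\label{form}
\varphi(s)\,\mathcal N\big(y,s,Y,\jet(Y,Q)\big),\qquad
\varphi\text{ smooth},\quad\mathcal N\text{ real analytic}.
\end{equation}

\emph{Step 3: linearization.} Fix $0<\beta<\alpha$. For small $\e>0$, let
$\mathcal X$ be the Banach space of pairs $(V,T)$ on the half-space that vanish for
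$|X|\geq\e$, with norm $[\jet(V,T)]_\beta$. Linearize \eqref{H1}--\eqref{H2} at
$(Y,Q)$ in the direction $(V,T)$. The result is linear in $V$ and $\jet(V,T)$, with
$C^{0,\beta}$ coefficients. At the origin,
\[
\frac{\nabla D}{s^{m+1}}=\gamma e_n,\qquad
\frac{\nabla^2D}{s^m}=(m+1)\gamma\,e_n\otimes e_n,\qquad\gamma:=(m+2)Q(0)\neq0,
\]
while $\nabla D=0$ and $s\nabla^2Y=0$. Also, $a(e_n)$ is the identity, and
\[
a'(e_n)[\nabla V]:e_n\otimes e_n=-3V_s,\qquad
a'(e_n)[e_n]:\nabla^2V=-\Delta V-2V_{ss}.
\]
Freezing the coefficients at the origin therefore gives $\cL(V,T)$, plus a
constant multiple of $V$ in the second component. For $(V,T)$ of norm one in
$\mathcal X$, we have $|\jet(V,T)|\leq C\e^\beta$ and $[V]_\beta\leq C\e$. So the
linearization differs from $\cL$ by an operator of norm $O(\e^\beta)$. By Lemma
\ref{schauder}, we can fix $\e$ so that it is bounded below from $\mathcal X$ to
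$C^{0,\beta}$.

\emph{Step 4: tangential translations.} Let $\phi$ be smooth, supported in
$\{|X|<\e\}$, with $\phi(0)=1$. For small $t\in\R^{n-1}$, the map
$\Theta_t(X)=(y+t\phi(X),s)$ is a diffeomorphism of the half-space. Put
\[
\xi(t)=(Y\circ\Theta_t-Y,\ Q\circ\Theta_t-Q)\in\mathcal X .
\]
Since $\Theta_t$ preserves $s$, the chain rule gives
\[
\jet(Y,Q)\circ\Theta_t=C_t(X)\,\jet(Y\circ\Theta_t,Q\circ\Theta_t).
\]
The matrix $C_t$ is smooth in $X$, analytic in $t$ with values in $C^{0,\beta}$, and
equal to the identity at $t=0$. As $\beta<\alpha$, it follows that $\xi$ is
continuous.

Define $\Psi((V,T),t)$ by replacing each term \eqref{form} of
\eqref{H1}--\eqref{H2} with
\[
\varphi(s)\,\mathcal N\big(y+t\phi,\ s,\ Y+V,\ C_t\,\jet(Y+V,Q+T)\big).
\]
The factors $\varphi(s)$ are fixed, and $C^{0,\beta}$ is a Banach algebra. So $\Psi$
is real analytic near $(0,0)$, with values in $C^{0,\beta}$ of the half-ball of
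radius $2\e$. Composing \eqref{H1}--\eqref{H2} with $\Theta_t$ shows that
$\Psi(\xi(t),t)=0$. By Step 3 and Lemma \ref{ift}, $\xi$ is analytic near $0$.
Evaluating its first component at $X=0$, we find that $t\mapsto Y(t,0)$ is
analytic. The graph of this function is $\partial\Omega$.
\end{proof}

\section{Equilibria in toroidal geometry}\label{s:tor}

\begin{proof}[Proof of Theorem \ref{toruniq}]
Suppose that $a=A_1-A_2$ and $b=B_1-B_2$ do not both vanish to infinite order at
$0$. We have $F_1-F_2=ra(s)+b(s)/r$.

In case (a), let $m$ be the smaller of the two orders of vanishing. The
coefficient of $s^m$ in $F_1-F_2$ is $a_mr+b_m/r$, with $(a_m,b_m)\neq(0,0)$. It
vanishes for at most one $r>0$. So Theorem \ref{anal} applies at one of the two
singular points, a contradiction.

In case (b), let $r_0$ be the value of $r$ at the X-point. Choose a complex
coordinate $z$, centred at this point, in which the tangent sector is
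$\Sigma=\{|\arg z|<\vartheta\}$, with $0<\vartheta<\pi/2$. Write
\[
r(F_1-F_2)=(r^2-r_0^2)\,a(s)+(b+r_0^2a)(s).
\]
On substituting $s=u_1$, the first summand has odd or infinite order in $z$, and
the second has even or infinite order. They cannot cancel. Hence
\[
(F_1-F_2)(z,u_1)=p(z)(L_1L_2)^m+o(|z|^k)
\]
for some $m\geq0$, where $p$ is a nonzero real constant or linear form, and $k$ is
the degree of the leading term.

Extend $w=u_1-u_2$ by zero. By \eqref{eqw} and Lemma \ref{growth},
$w=O(|z|^{k+2})$. Along a sequence $\e\to0$, the functions $\e^{-k-2}w(\e z)$
converge locally uniformly to some $w_0$. It has polynomial growth, is supported
in $\overline\Sigma$, and satisfies
$\Delta w_0=-r_0\,p\,(L_1L_2)^m\mathbf 1_\Sigma$. The harmonic function $e^{-z}$
decays exponentially in a conic neighbourhood of $\overline\Sigma$, so
\[
\int_\Sigma p\,(L_1L_2)^me^{-z}\,dm=0 .
\]
Put $z=t_1e^{i\vartheta}+t_2e^{-i\vartheta}$. Then $L_1L_2$ is a multiple of
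$t_1t_2$, and the integral factors. Up to a nonzero constant, it equals $1$ if $p$
is constant, and $p_1e^{-i\vartheta}+p_2e^{i\vartheta}$ if $p=p_1t_1+p_2t_2$. Neither
is zero, because $p_1,p_2$ are real and $0<\vartheta<\pi/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tordense}]
We perturb the solution found in Step 4 of Section \ref{s:dense}. Write
$z=x+iy$ and $r=R+x$, and put $\e=1/R$, $\sigma_\e=(1+\e x)^{-1}$. Consider
\begin{equation}\label{GSe}
\dv(\sigma_\e\nabla u)+\sigma_\e f(u)+\frac{\sigma_\e^{-1}-\sigma_\e}{2\e}\,q(u)=0 .
\end{equation}
For $\e>0$ this is \eqref{GS}, with $A=\e q/2$ and $B=f-q/(2\e)$. Its coefficients
are smooth across $\e=0$, where it becomes $\Delta u+f(u)+xq(u)=0$. For $u_1$ we
take $(f,q)=(f_1,0)$. For $u_2$ we take $(f,q)=(f_2,\kappa_1q_1+\kappa_2q_2)$, where
$\kappa\in\R^2$ is a new unknown and the polynomials $q_1,q_2$ are chosen below. By
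nondegeneracy, $U_1$ and $U_2$ depend smoothly on
$(\tilde h,\mu,\nu,\kappa,\e)$ for small $\kappa$ and $\e$.

Use the energy of \eqref{GSe}, with primitives vanishing at $u=0$, and insert the
factor $\sigma_\e\circ Z$ in the definition of $\Xi$. Then $\delta\omega$ is again the
derivative of $E_2-E_1$. Vertical translations are still symmetries, so
$\omega(i)=0$. We add the other two identities of \eqref{rigid} to the system
\eqref{E1}--\eqref{E3}:
\begin{equation}\label{E4}
\omega(1)=0,\qquad\omega(iZ)=0.
\end{equation}
At $\e=0$, the only part of $E_2-E_1$ that is not invariant under rigid motions is
$\int_\Omega x\,\hat q(u_2)\,dm$. Thus
\[
\delta\omega(1)=\int_\Omega\hat q(u_2)\,dm,\qquad
\delta\omega(iZ)=-\int_\Omega y\,\hat q(u_2)\,dm .
\]
In particular, \eqref{E4} holds identically when $\e=0$ and $\kappa=0$.

For the unperturbed $u_2$, these two functionals of $q$ are independent unless the
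centroids of the sets $\{u_2>s\}$ all have the same height. Now the height of the
centroid of $Z^0(\D_\rho)$ is a rational function of $\rho$. It tends to
$\im z_0$ as $\rho\to0$, and differs from $\im z_0$ at $\rho=1$ by \eqref{g3}. So it
takes two distinct values on $(1/2,1)$. If the perturbations in Section
\ref{s:dense} were small enough, the sets $\{u_2>-4\log\rho\}$ for the two
corresponding values of $\rho$ also have centroids of distinct heights. We can
therefore choose polynomials $q_1,q_2$ that make the derivative of \eqref{E4} in
$\kappa$ invertible.

The derivative of the enlarged system in $(\tilde h,\mu,\nu,\kappa)$ is then block
triangular and invertible. So the system has a solution for every small $\e$, and
Lemma \ref{close} gives $\Xi=0$. By continuity, the two currents are positive and
differ at every point of $\partial\Omega$. Hence the pairs of profiles are distinct,
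and $\partial\Omega$ is analytic by Theorem \ref{anal}.
\end{proof}

\section{Conclusion}

For analytic profiles and positive currents, non-uniqueness in \eqref{cyl} on a
$C^{1,\alpha}$ domain requires an analytic boundary. Among smooth simply connected
planar domains, it occurs arbitrarily close to any prescribed shape. In
particular, no condition that is open in a $C^\ell$ topology, such as strict
convexity with large elongation, can ensure uniqueness.

Some questions remain. We do not decide uniqueness on a given analytic domain,
for instance an ellipse. For profiles that are only smooth, we recover the Taylor
series at the edge and nothing more. The two profiles in each of our
counterexamples are close to one another, and the toroidal examples require a
large aspect ratio.

\appendix
\section{Appendix. Proof of technical results}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $M(\rho)=\sup_{B(x_1,\rho)}|v|$. We claim that
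\[
M(\rho/2)\leq2^{-\gamma-3}M(\rho)+C\rho^{\gamma+2}\qquad(\rho\leq1/C),
\]
with $C$ depending only on the stated quantities. The lemma follows from this by
iteration. If the claim fails, take a counterexample for each $C=k\in\mathbb N$, and
consider $v(x_1+\rho\,\cdot)/M(\rho)$ on the unit ball. These functions are bounded
by $1$, and their supremum on the ball of radius $1/2$ is at least
$2^{-\gamma-3}$. They solve equations whose right sides tend uniformly to $0$, and
whose coefficients tend to a constant along a subsequence. A further subsequence
converges locally uniformly to a nonzero harmonic function that vanishes on an
open cone. This is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ift}]
Let $L=\partial_\xi\Psi(0,0)$. Its range is closed, and $L^{-1}$ is bounded on it.
Write the equation as $L\xi=\mathcal R(\xi,t)$, where $\mathcal R$ is analytic,
$\mathcal R(0,0)=0$ and $\partial_\xi\mathcal R(0,0)=0$. For small $t$, it has at most
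one small solution, and $\xi(t)=O(|t|)$.

Suppose that $\xi(t)=p_{j-1}(t)+O(|t|^j)$, with $p_{j-1}$ a polynomial of degree less
than $j$. This is true for $j=1$, with $p_0=0$. Then
\[
L\xi(t)=\mathcal R(p_{j-1}(t),t)+O(|t|^{j+1})=q_j(t)+O(|t|^{j+1}),
\]
with $q_j$ a polynomial of degree at most $j$. Modulo the range of $L$, this
polynomial is $O(|t|^{j+1})$, hence zero. So $p_j=L^{-1}q_j$ is defined, and
$\xi=p_j+O(|t|^{j+1})$.

We thus obtain a formal power series solution. Its coefficients obey the recursion
of the usual analytic implicit function theorem, with $L^{-1}$ applied only to
elements of the range of $L$. By Cauchy's method of majorants, the series converges
near $0$. Its sum solves the equation, so it equals $\xi$ by uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{schauder}]
We start with two remarks. First, if $[\jet(V,T)]_\beta<\infty$, then $s\nabla^2V$,
$s\nabla T$ and $s^2\nabla^2T$ vanish on $\{s=0\}$. Indeed, rescale $B(X,s/2)$ to unit
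size and let $X$ tend to a boundary point. Then $\nabla V$ and $T$ converge
uniformly to constants. Their rescaled derivatives also converge uniformly to
constants, which must be zero. Second, by summing along chains of balls, the
seminorm $[\,\cdot\,]_\beta$ on the half-space is comparable to the supremum of the
seminorms on the balls $B(X,s/2)$.

Suppose that $[\jet(V_k,T_k)]_\beta=1$ and $[\cL(V_k,T_k)]_\beta\to0$. Both seminorms
are invariant under translations in $y$, and under
\[
(V,T)\mapsto\big(\lambda^{-1-\beta}V(\lambda\,\cdot),\
\lambda^{-\beta}T(\lambda\,\cdot)\big).
\]
So we may assume that the seminorm of $\jet(V_k,T_k)$ on $B(e_n,1/2)$ is bounded
away from zero. Both are also unchanged if we subtract an affine function from
$V_k$ and a constant from $T_k$. By the first remark, we may thus assume that $V_k$
and $\jet(V_k,T_k)$ vanish at the origin. Then $\cL(V_k,T_k)$ vanishes there too.

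A subsequence converges, with its vectors $\jet$, locally uniformly up to the
boundary. The limit satisfies
\[
[\jet(V,T)]_\beta\leq1,\qquad\jet(V,T)(0)=0,\qquad\cL(V,T)=0.
\]
Apply interior Schauder estimates first to $V_k-V$ and then to $T_k-T$. They give
convergence in $C^{2,\beta}(B(e_n,1/2))$, so $\jet(V,T)\not\equiv0$. With
$E=s^{m+2}T$, we have
\begin{equation}\label{model}
\Delta V=0,\qquad\Delta E=\gamma\big(3(m+1)s^mV_s+2s^{m+1}V_{ss}\big).
\end{equation}

Convolve in $y$ with a Schwartz function whose Fourier transform has compact
support away from $0$, and mark the results with a star. The moments of this
kernel vanish, so $V^*$, $T^*$ and $s\nabla T^*$ are bounded on the half-space.
Hence $V^*$ is the Poisson integral of its trace. Its Fourier transform in $y$ is
$e^{-|\xi|s}\upsilon(\xi)$, where $\upsilon$ is a distribution with compact support away
from $0$.

Take the Fourier transform of the second equation in \eqref{model}, multiply it by
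$e^{-|\xi|s}$, and integrate over $s>0$. The left side gives zero, because $E^*$ has
zero Cauchy data and polynomial growth in $s$. The right side gives
$\gamma\upsilon$ times
\[
\int_0^\infty\big(-3(m+1)|\xi|s^m+2|\xi|^2s^{m+1}\big)e^{-2|\xi|s}\,ds
=-\frac{(m+1)!}{(2|\xi|)^m}\neq0 .
\]
Thus $V^*=0$. Then $E^*$ is harmonic with zero Cauchy data, so $E^*=0$.

It follows that $\nabla V(\cdot,s)$ and $T(\cdot,s)$ have Fourier transforms
supported at the origin. They are polynomials in $y$. Being H\"older continuous
with exponent $\beta<1$ on $\R^{n-1}$, they do not depend on $y$. Since $V$ is
harmonic, it is affine, and $\nabla V=\nabla V(0)=0$. Finally $E_{ss}=0$ with zero
Cauchy data, so $T=0$. This contradicts $\jet(V,T)\not\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ang} S. Angenent, Nonlinear analytic semiflows, {\it Proc. Roy. Soc.
Edinburgh Sect. A} 115, 91--107, 1990.
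\bibitem{BP} S. Baraket, F. Pacard, Construction of singular limits for a
semilinear elliptic equation in dimension 2, {\it Calc. Var. PDE} 6, 1--38, 1998.
\bibitem{BLRR} L. Baratchart, J. Leblond, S. Rigat, E. Russ, Hardy spaces of the
conjugate Beltrami equation, {\it J. Funct. Anal.} 259, 384--427, 2010.
\bibitem{BR} K. W. Bauer, S. Ruscheweyh, {\it Differential operators for partial
differential equations and function theoretic applications}, Lecture Notes in
Math. 791, Springer, 1980.
\bibitem{BV1} E. Beretta, M. Vogelius, An inverse problem originating from
magnetohydrodynamics, {\it Arch. Rational Mech. Anal.} 115, 137--152, 1991.
\bibitem{BV2} E. Beretta, M. Vogelius, An inverse problem originating from
magnetohydrodynamics II. The case of the Grad--Shafranov equation, {\it Indiana
Univ. Math. J.} 41, 1081--1118, 1992.
\bibitem{BV3} E. Beretta, M. Vogelius, An inverse problem originating from
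magnetohydrodynamics III. Domains with corners of arbitrary angles,
{\it Asymptotic Anal.} 11, 289--315, 1995.
\bibitem{Blum} J. Blum, {\it Numerical simulation and optimal control in plasma
physics}, Wiley, 1989.
\bibitem{BBF} J. Blum, C. Boulbe, B. Faugeras, Reconstruction of the equilibrium
of the plasma in a tokamak and identification of the current density profile in
real time, {\it J. Comput. Phys.} 231, 960--980, 2012.
\bibitem{CKS} L. Caffarelli, L. Karp, H. Shahgholian, Regularity of a free
boundary with application to the Pompeiu problem, {\it Ann. of Math.} 151,
269--292, 2000.
\bibitem{CV} F. Cakoni, M. Vogelius, Singularities almost always scatter:
regularity results for non-scattering inhomogeneities, {\it Comm. Pure Appl.
Math.} 76, 4022--4047, 2023.
\bibitem{CE} A. Constantin, J. Escher, Analyticity of periodic traveling free
surface water waves with vorticity, {\it Ann. of Math.} 173, 559--568, 2011.
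\bibitem{Dal} R. Dalmasso, An inverse problem for an elliptic equation with an
affine term, {\it Math. Ann.} 316, 771--792, 2000.
\bibitem{DM} A. S. Demidov, M. Moussaoui, An inverse problem originating from
magnetohydrodynamics, {\it Inverse Problems} 20, 137--154, 2004.
\bibitem{EFRS} A. Enciso, A. J. Fern\'andez, D. Ruiz, P. Sicbaldi, A Schiffer-type
problem for annuli with applications to stationary planar Euler flows,
{\it Duke Math. J.} 174, 2025.
\bibitem{EPS} J. Escher, J. Pr\"uss, G. Simonett, Analytic solutions for a Stefan
problem with Gibbs--Thomson correction, {\it J. Reine Angew. Math.} 563, 1--52, 2003.
\bibitem{FMW} M. M. Fall, I. A. Minlend, T. Weth, The Schiffer problem on the
cylinder and on the 2-sphere, arXiv preprint, 2023.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties
via the maximum principle, {\it Comm. Math. Phys.} 68, 209--243, 1979.
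\bibitem{GT} D. Gilbarg, N. Trudinger, {\it Elliptic partial differential
equations of second order}, Springer, 1983.
\bibitem{Gus} B. Gustafsson, Quadrature identities and the Schottky double,
{\it Acta Appl. Math.} 1, 209--240, 1983.
\bibitem{KN} D. Kinderlehrer, L. Nirenberg, Regularity in free boundary problems,
{\it Ann. Scuola Norm. Sup. Pisa} 4, 373--391, 1977.
\bibitem{SS} M. Salo, H. Shahgholian, Free boundary methods and non-scattering
phenomena, {\it Res. Math. Sci.} 8, 58, 2021.
\bibitem{Sim} L. Simon, Schauder estimates by scaling, {\it Calc. Var. PDE} 5,
391--407, 1997.
\bibitem{Vog} M. Vogelius, An inverse problem for the equation $\Delta u=-cu-d$,
{\it Ann. Inst. Fourier} 44, 1181--1209, 1994.
\bibitem{Wes} V. H. Weston, On the asymptotic solution of a partial differential
equation with an exponential nonlinearity, {\it SIAM J. Math. Anal.} 9,
1030--1053, 1978.
\bibitem{Wil} S. A. Williams, Analyticity of the boundary for Lipschitz domains
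without the Pompeiu property, {\it Indiana Univ. Math. J.} 30, 357--369, 1981.
\end{thebibliography}
\end{document}
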